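\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Fluctuations and response out of equilibrium\\ when the forces are unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact fluctuation-response relations for non-equilibrium Langevin systems take either the forces or the stationary density as an input. We show that for a colloidal particle on a ring neither is needed. The particle is followed until it has again spent, at every angle, the time that it spent there during the interval of interest. Its displacement during this repetition equals the unknown part of the frenesy plus an exactly Gaussian error of known variance. This gives an exact relation for the response to any bounded time-dependent perturbation, to all orders, with no fit and no smoothness assumption. We then determine the cost of unknown forces for $N$ degrees of freedom. If $\Lambda\ge N^7$ bounds the size, the forces and their derivatives, the worst-case observation time needed to find the linear response from fluctuations alone is $\Lambda^{\Theta(N)}$. This is so even if every coordinate is recorded and the system relaxes quickly. With known forces, or with a direct perturbation, a time polynomial in $\Lambda$ is enough.
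\end{abstract}

\section{Introduction}

At thermal equilibrium, watching a system is enough to know how it reacts. If its potential is changed from $U$ to $U-hV$ at time $0$, the integrated linear response of an observable $Q$ is \cite{callen}
\begin{equation}\label{eq:fdt}
\chi(t)=\beta\,\langle Q(t)[V(t)-V(0)]\rangle_0 ,
\end{equation}
with $\beta$ the inverse temperature. The potential $U$ does not appear and need not be known.

This convenience is lost in a driven system. One family of extensions of (\ref{eq:fdt}) involves the stationary density \cite{agarwal,speck,chetrite}. A second family involves the forces. It includes the entropic-frenetic relation of Baiesi, Maes and Wynants \cite{bmw} and the likelihood-ratio methods of simulation \cite{warren,plechac}. Gomez-Solano, Petrosyan, Ciliberto and Maes \cite{gpcm} applied the entropic-frenetic relation to a colloid in a toroidal trap. They obtained the linear response from unperturbed trajectories, after calibrating the driving force and fitting the potential together with two of its derivatives. They found this indirect measurement faster and more accurate than a direct one, on the condition that the dynamics is known, and they expected it to extend to larger systems.

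Later work has relaxed this condition only by approximation. The stationary density, its logarithmic gradient (the score) or the drift can be learned with kernels, polynomials or neural networks \cite{cooper,zhang1,zhang2,giorgini}, and the response then inherits the bias of the fit. Beyond linear order, the second-order relation \cite{basu} and its experimental test \cite{helden} need information on the dynamics even around equilibrium. Transient-time correlation formulas need both the stationary density and perturbed trajectories \cite{santos}. In the opposite direction, hidden variables are known to limit what fluctuations reveal \cite{lucente,falasca}, and learning a score can cost exponentially many samples \cite{baliga}. Neither fact decides the case of a fully observed system, since a response is a single number and might be found without learning a force field.

Here we remove the condition of \cite{gpcm} for the ring, exactly and to all orders in the perturbation (Theorem~\ref{th:ring}). We also find the worst-case cost of removing it for many degrees of freedom, with upper and lower bounds that match up to a constant in the exponent (Theorem~\ref{th:many}). To our knowledge both results are new. The work is theoretical throughout.

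Section~\ref{sec:general} recalls the path-weight approach to response and isolates the term that contains the forces. Section~\ref{sec:ring} treats the ring and gives an application. Section~\ref{sec:many} compares direct and indirect measurements for $N$ degrees of freedom. We close with the questions that remain.

\section{Path-weight approach to response}\label{sec:general}

We consider $N$ overdamped coordinates, each on a ring. Energies are in units of $k_BT$, and time is scaled so that the bare diffusivity is one:
\begin{equation}\label{eq:langevin}
\dd X_s=b(X_s)\,\dd s+\sqrt2\,\dd W_s ,\qquad L=b\cdot\nabla+\Delta .
\end{equation}
Here $W$ is a standard Brownian motion and $L$ is the generator. The force $b$ need not derive from a potential. Stochastic integrals are in the It\^o sense, and $[Y]$ denotes the quadratic variation of $Y$.

Add a known bounded force $f(s,x)$ during $[0,t]$. By Girsanov's theorem \cite{ry}, the average of a functional $O$ of the trajectory on $[0,t]$ becomes $\langle O\rangle_f=\langle O\,\mathcal W\rangle_0$, where
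\begin{equation}\label{eq:girsanov}
\mathcal W=\exp\Big(\frac12\int_0^t f\cdot\dd X-\frac12\A[f]-\frac q4\Big),\quad
\A[f]=\int_0^t f\cdot b\,\dd s,\quad q=\int_0^t|f|^2\dd s .
\end{equation}
The integrands are evaluated along the trajectory. For $f=h\nabla V$ and $O=Q(X_t)$, the derivative at $h=0$ is the relation used in \cite{gpcm}:
\begin{align}
\chi(t)&=\tfrac12[\mathcal C(t)+\mathcal K(t)],\label{eq:bmw}\\
\mathcal C(t)&=\langle Q(X_t)[V(X_t)-V(X_0)]\rangle_0,\qquad
\mathcal K(t)=-\Big\langle Q(X_t)\int_0^t LV(X_s)\,\dd s\Big\rangle_0 .\nonumber
\end{align}
The entropic term $\mathcal C$ is directly observable. The frenetic term $\mathcal K$ contains the frenesy $\int LV\dd s=\A[\nabla V]+\int\Delta V\dd s$. The unknown force thus enters only through $\A$, and our aim is twofold:
\begin{itemize}
\item[1)] to measure $\A$ for an individual trajectory on a ring without knowing $b$;
\item[2)] to find how much observation can replace the knowledge of $b$ when $N$ is large.
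\end{itemize}

\section{Colloidal particle on a ring}\label{sec:ring}

\subsection{Model and echo of a trajectory}

Let $N=1$ and write $\theta_s$ for the position. The force $b$ is any bounded measurable function. The initial distribution is arbitrary, so the state need not be stationary.

Let $\lambda_s(x)$ be the local time, that is, the time spent per unit length at $x$ up to time $s$. It is continuous in $(s,x)$. Almost surely, for all nonnegative Borel functions $G$,
\begin{equation}\label{eq:occupation}
\int G(u,\theta_u)\,\dd u=\int\dd x\int G(u,x)\,\dd_u\lambda_u(x).
\end{equation}
These are standard facts for Brownian motion \cite[Ch.~VI]{ry}. They carry over to (\ref{eq:langevin}) because on finite time intervals the path laws for different $b$ are equivalent. For the same reason, local times and It\^o integrals are the same functionals of the record for every $b$.

Fix a repetition factor $k>0$, for instance $k=1$, and keep recording after time $t$. For $u\ge t$ put
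\[
e_u=\frac{\lambda_u(\theta_u)-\lambda_t(\theta_u)}{k}.
\]
Call the time $u$ \emph{active} if $e_u<\lambda_t(\theta_u)$. The particle is then at a place where it has not yet spent, since time $t$, $k$ times the time it spent there before $t$. An active time has the partner
\[
S_u=\inf\{s:\lambda_s(\theta_u)>e_u\}\in[0,t),
\]
the moment at which the original stay at that place had reached the same stage. We call the active part of the record the \emph{echo}, and define
\begin{equation}\label{eq:echo}
\widehat\A[f]=\frac1k\int_{\rm active}f(S_u,\theta_u)\,\dd\theta_u .
\end{equation}
No property of $b$ is used in this definition.

\subsection{Force-free fluctuation-response relation}

\begin{theorem}\label{th:ring}
Let $b$ and $f$ be bounded and measurable.
\begin{itemize}
\item[(a)] The echo is complete at a stopping time of finite mean.
\item[(b)] Given the trajectory on $[0,t]$, the error $\widehat\A[f]-\A[f]$ is Gaussian with mean $0$ and variance $2q/k$.
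\item[(c)] For every functional $O$ of the trajectory on $[0,t]$ with $\langle O^2\rangle_0<\infty$,
\begin{equation}\label{eq:main}
\langle O\rangle_f=\langle O\,\widehat{\mathcal W}\rangle_0,\qquad
\widehat{\mathcal W}=\exp\Big(\frac12\int_0^tf\,\dd\theta-\frac12\widehat\A[f]-\Big(1+\frac1k\Big)\frac q4\Big).
\end{equation}
Moreover $\langle\widehat{\mathcal W}^2\rangle_0\le\exp\big[\tfrac12(1+1/k)\,t\|f\|_\infty^2\big]$, whatever $b$ is.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Take first $b=0$. With positive probability the particle advances by two full turns within unit time. By the first Ray--Knight theorem \cite[Ch.~XI]{ry}, its local time is then positive all around the ring. Hence there are $\eta,p_0>0$ such that $\min_x\lambda_1(x)\ge\eta$ with probability $p_0$, from any starting point. For general $b$, Girsanov's theorem and the Cauchy--Schwarz inequality give this event probability at least $p_1=p_0^2e^{-\|b\|_\infty^2/2}$.

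Regard each unit of time after $t$ as a trial for this event. After $\lceil k\max_x\lambda_t(x)/\eta\rceil$ successes no time can be active. The mean duration of the echo is therefore at most $(1+k\langle\max_x\lambda_t(x)\rangle_0/\eta)/p_1$. The maximal local time on the ring is bounded by that on the line times the number of turns met by the trajectory. Both have all moments for Brownian motion \cite{barlow}, so the average is finite, again by Girsanov's theorem.

(b) For every bounded Borel function $G$ we claim that
\begin{equation}\label{eq:matching}
\frac1k\int_{\rm active}G(S_u,\theta_u)\,\dd u=\int_0^tG(s,\theta_s)\,\dd s .
\end{equation}
Let $s_x(l)=\inf\{s:\lambda_s(x)>l\}$. Apply (\ref{eq:occupation}) to the left side and substitute $l=(\lambda_u(x)-\lambda_t(x))/k$ at fixed $x$. By (a), the active values of $l$ cover $[0,\lambda_t(x))$. The left side thus equals
\[
\int\dd x\int_0^{\lambda_t(x)}G(s_x(l),x)\,\dd l=\int\dd x\int_0^tG(s,x)\,\dd_s\lambda_s(x),
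\]
which is the right side by (\ref{eq:occupation}).

Now insert (\ref{eq:langevin}) into (\ref{eq:echo}). By (\ref{eq:matching}) with $G=fb$, the drift contributes exactly $\A[f]$. What remains is the final value of the martingale
\[
Z_u=\frac{\sqrt2}{k}\int_t^u\mathbf 1_{\rm active}\,f(S_{u'},\theta_{u'})\,\dd W_{u'} ,
\]
whose integrand is adapted. By (\ref{eq:matching}) with $G=f^2$, its total quadratic variation is $[Z]_\infty=2q/k$. This number is bounded and is already determined at time $t$. For real $\xi$, the process $\exp(i\xi Z_u+\xi^2[Z]_u/2)$ is a bounded martingale. Therefore the conditional mean of $e^{i\xi Z_\infty}$, given the past at time $t$, is $e^{-\xi^2q/k}$.

(c) We have $\widehat{\mathcal W}=\mathcal W\exp(-Z_\infty/2-q/4k)$. By (b), the last factor has conditional mean $1$ and conditional second moment $e^{q/2k}$. Also $\mathcal W^2$ is $e^{q/2}$ times a Girsanov weight of mean one. Both assertions follow, since $q\le t\|f\|_\infty^2$.
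\end{proof}

The ingredients of (b) have antecedents. That noise indexed by position and local time is white is the basis of the representation of the Ray--Knight theorems in \cite{ahs}. Stopping at a prescribed amount of information makes a drift estimator exactly Gaussian \cite{ls}, and local times have been used to compare diffusions with Gaussian experiments \cite{dh,dr}. The step taken here is to prescribe that amount, point by point, as the local time of the trajectory whose weight is wanted.

To expand (\ref{eq:main}), replace $f$ by $hf$ and put
\[
Y=\frac12\Big(\int_0^t f\,\dd\theta-\widehat\A[f]\Big),\qquad \Gamma=\Big(1+\frac1k\Big)\frac q2 .
\]
The weight is $e^{hY-h^2\Gamma/2}$. Its power series is dominated by $e^{|hY|+h^2\Gamma/2}$, which has all moments. Thus, for every $h$,
\begin{equation}\label{eq:orders}
\langle O\rangle_{hf}=\langle O\rangle_0+h\langle OY\rangle_0+\frac{h^2}{2}\langle O(Y^2-\Gamma)\rangle_0+\frac{h^3}{6}\langle O(Y^3-3\Gamma Y)\rangle_0+\cdots
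\end{equation}
For $f=V'$ with $V$ twice continuously differentiable, It\^o's formula and (\ref{eq:matching}) with $G=V''$ turn the first-order term into (\ref{eq:bmw}) with
\begin{equation}\label{eq:K}
\mathcal K(t)=-\frac1k\Big\langle Q(\theta_t)\int_{\rm active}\dd V(\theta_u)\Big\rangle_0 .
\end{equation}
The frenetic term therefore has the same form as the entropic one. It is minus the correlation of $Q$ with the change of $V$ accumulated during the echo, per repetition.

The statistical price of not knowing $b$ is explicit. By (b), the variance of $Q(\theta_t)Y$ exceeds that of the known-force estimator by exactly $\langle Q(\theta_t)^2q\rangle_0/2k$. For $|Q|\le1$, the average over $n$ independent records is unbiased, with mean square error at most $(1+1/k)\,t\|V'\|_\infty^2/2n$. The formula of \cite{gpcm} is recovered as $k\to\infty$.

\subsection{Application example}

The active times and their partners do not depend on $f$, so one record serves for all perturbations. A sinusoidal protocol $f=h\sin(\omega s)V'(\theta)$ of any amplitude only requires the factor $\sin(\omega S_u)$ in (\ref{eq:echo}).

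A change of the non-conservative driving, $f=h$, is simpler still. Let $\Theta$ be the net displacement during $[0,t]$, and let $\widehat\Theta$ be $1/k$ times the net displacement during the active times. Then
\[
\langle O\rangle_h=\Big\langle O\exp\Big[\frac h2(\Theta-\widehat\Theta)-\Big(1+\frac1k\Big)\frac{h^2t}{4}\Big]\Big\rangle_0 .
\]
With $O=\Theta$, the whole nonlinear force-displacement curve in an unknown potential follows from the joint statistics of two displacements. For constant $b$ these are independent Gaussians of mean $bt$ and variances $2t$ and $2t/k$, and the formula returns $(b+h)t$, as it should.

\section{Measurement of the response with many degrees of freedom}\label{sec:many}

The echo relies on the return of the particle to the places it has visited. We now show that in many dimensions no method can avoid a comparable wait.

For $\Lambda\ge\max(N,2)$, consider all systems (\ref{eq:langevin}) with the following properties.
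\begin{itemize}
\item The circumferences lie in $[1,\Lambda]$, and $t\le\Lambda$.
\item The components of $b$ and their first partial derivatives are bounded by $\Lambda$.
\item $|Q|\le1$, $|V|\le1$, and the partial derivatives of $V$ up to third order are bounded by $\Lambda$.
\end{itemize}
The rings, $Q$, $V$ and $t$ are known, and the target is the steady-state response $\chi(t)$. A \emph{budget} $n$ allows $n$ independent records started in the steady state, each of duration at most $n$. All coordinates are observed continuously and without error. Below, $c$ and $C$ denote positive absolute constants that may change from line to line.

\begin{theorem}\label{th:many}
Let $0<\varepsilon\le1/2$.
\begin{itemize}
\item[(a)] If the perturbation can be applied, or if $b$ is known, a budget $(\Lambda/\varepsilon)^{C}$ gives $\chi(t)$ with mean absolute error at most $\varepsilon$.
\item[(b)] With unperturbed records and unknown $b$, a budget $(\Lambda/\varepsilon)^{CN}$ gives the same accuracy.
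\item[(c)] There are absolute constants $\varepsilon_0>0$ and $N_0$ such that the following holds for $N\ge N_0$ and $\Lambda\ge N^7$. With unperturbed records, unknown $b$ and a budget $n\le\Lambda^{N/80}$, every estimator has mean absolute error at least $\varepsilon_0$ for some system of the class. This remains true among systems with smooth forces that, from any initial point, come within total variation distance $1/4$ of their steady state by time $\Lambda$.
\end{itemize}
\end{theorem}

Parts (a) and (b) use standard arguments and serve as benchmarks. Part (c) occupies sections \ref{sec:construction}--\ref{sec:gap}.

\subsection{Direct measurement}

Apply $f=h\nabla V$. Differentiating (\ref{eq:girsanov}) twice gives $|\partial_h^2\langle Q(X_t)\rangle_h|\le tN\Lambda^2\le\Lambda^4$ for all $h$. The difference quotient formed from $n$ perturbed and $n$ unperturbed records therefore has error at most $h\Lambda^4/2+\sqrt{2/n}/h$. Taking $h=\varepsilon/\Lambda^4$ proves the first half of (a).

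\subsection{Indirect measurement}

If $b$ is known, the quantity averaged in (\ref{eq:bmw}) is $Q(X_t)\int_0^t\nabla V\cdot\dd W/\sqrt2$. Its variance is at most $\Lambda^4/2$, which completes (a).

If $b$ is unknown, we estimate $F=LV$ by a histogram, as in \cite{gyorfi}. Both $F$ and its Lipschitz constant are bounded by $\Lambda^C$. Divide the state space into at most $\mathcal N=(2\Lambda/r)^N$ boxes with sides at most $r\le1$, and take $n$ records of duration $r$. On each box let $\widehat F$ be the mean of $[V(X_r)-V(X_0)]/r$ over the records that start there, and $0$ if there are none.

Given $X_0$, this quotient has second moment at most $\Lambda^C/r$, and its mean is within $\Lambda^C\sqrt r$ of every value of $F$ on the box. A box of stationary probability $\pi$ receives a binomial number $n'$ of records, with $\E(1+n')^{-1}\le1/(n\pi)$. Summing over the boxes and using $\sum\sqrt\pi\le\sqrt{\mathcal N}$, we get
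\[
\E\int|\widehat F-F|\,\rho\,\dd x\le\Lambda^C\big(\sqrt r+\sqrt{\mathcal N/(nr)}\big),
\]
where $\rho$ is the stationary density. Now evaluate (\ref{eq:bmw}) on $n$ fresh records with $\widehat F$ in place of $LV$. This adds at most $t/2$ times the last bound to the error of the known-force estimator. Choosing $r$ as a fixed power of $\varepsilon/\Lambda$ proves (b).

\subsection{Systems with matching fluctuations}\label{sec:construction}

We build a reference system in which a probe falls at random into one of two wells, once in every turn of a clock. In the competing systems an extra force biases that choice. The sign of the bias is read from a fixed table, at an address held by the other coordinates. As long as no address recurs, the bias looks like thermal noise. It does not, however, react to a perturbation as thermal noise does.

The extra force is a Doob transform, and we use the classical fact that a mixture of such transforms can reproduce the original process (see e.g.\ \cite{rp}). Random signs on many cells are a standard device for statistical lower bounds \cite{robins}. The task is to realize both inside an autonomous, rapidly relaxing Langevin system.

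Let $R$ be a large integer with $R\ge N^2$, and put $M=\lfloor R^{1/4}\rfloor$ and $d=N-2$. The symbol $o(1)$ refers to $R\to\infty$, uniformly in $N$. The coordinates are a clock $z\in\mathbb R/12R\mathbb Z$, a probe $x\in\mathbb R/4\pi\mathbb Z$ and a register $y\in(\mathbb R/2\pi M\mathbb Z)^d$.

For an arc $I$ of the clock ring, let $\varphi_I$ be a smooth function with values in $[0,1]$ that equals $1$ on $I$, vanishes at distance at least $1$ from $I$, and has derivatives bounded by absolute constants. Set
\begin{gather*}
v=1-\varphi_{[11R-\sqrt R,\,11R+\sqrt R]},\qquad a=\varphi_{[R,9R]},\qquad p=\varphi_{[4R,9R]},\\
\kappa=\varphi_{[2R,5R]},\qquad w=\varphi_{[R,7R]} .
\end{gather*}
The reference system, with law $\Pp^0$ and generator $L^0$, has the forces
\begin{equation}\label{eq:reference}
b^0_z=v(z),\qquad b^0_x=-R\,p(z)\sin x,\qquad b^0_{y_i}=-R\,a(z)\sin y_i .
\end{equation}
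Its clock evolves independently of the other noises.

Choose a smooth $g$ with $|g|\le1$, $g=1$ on $[-1,1]$ and $g(x+2\pi)=-g(x)$. Consider an auxiliary clock on the real line with drift $1$, and a probe driven as in (\ref{eq:reference}) with $p$ extended by zero to $z<0$. For $z\le8R$, let $m(z,x)$ be half the expected value of $g$ when this clock first reaches $8R$. Then $|m|\le1/2$ and
\begin{equation}\label{eq:harmonic}
L^0m=0\qquad\text{for }-R/2<z<8R .
\end{equation}
After lengths are multiplied by $R$, the coefficients of this elliptic equation have bounded derivatives. Interior Schauder estimates \cite{gt} therefore bound the derivatives of $m$ of order $j\le3$ by $CR^j$ on $z\le7R+2$. We also have
\begin{equation}\label{eq:small}
|m(z,x)|\le e^{-cR}\qquad\text{for }z\le3.6R .
\end{equation}
Indeed, except with probability $e^{-cR}$, the clock takes a time at least $R/4$ to reach $4R-1$. Meanwhile the probe diffuses freely and becomes uniform up to $e^{-cR}$. The function $m(4R-1,\cdot)$ has mean zero, because it changes sign under $x\to x+2\pi$.

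A \emph{table} $\sigma$ assigns a sign to each address $\alpha\in(\mathbb Z/M\mathbb Z)^d$. Take a smooth $\psi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, and put
\[
\bar\sigma(y)=\sum_\alpha\sigma(\alpha)\prod_{i=1}^d\psi(y_i-2\pi\alpha_i).
\]
The terms have disjoint supports, so $|\bar\sigma|\le1$. System $\sigma$, with law $\Pp^\sigma$, has the force
\begin{equation}\label{eq:steer}
b^\sigma=b^0+u^\sigma,\qquad u^\sigma=\frac{2\kappa(z)\,\bar\sigma(y)}{1+\bar\sigma(y)\,m(z,x)}\,\nabla m(z,x).
\end{equation}
Finally, take $Q=V=wm$ and $t=R$. All these systems belong to the class as soon as $\Lambda\ge CR^3$.

While the clock is in the strip (\ref{eq:harmonic}), $\dd m(X)=\sqrt2\,\nabla m\cdot\dd W$ under $\Pp^0$. The density of $\Pp^\sigma$ with respect to $\Pp^0$ is therefore
\begin{equation}\label{eq:density}
\exp\big(Y^\sigma-\tfrac12[Y^\sigma]\big),\qquad Y^\sigma=\int\frac{\kappa\,\bar\sigma}{1+\bar\sigma m}\,\dd m(X).
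\end{equation}

We need three facts about the reference clock, lifted to the line. Its mean passage time from $z$ to $z'>z$ is $\int_z^{z'}T(\xi)\,\dd\xi$, where $T$ is the periodic solution of $T'+vT=1$. Since $T\le2\sqrt R+4$, the mean period is
\[
\bar T=12R+\int_0^{12R}(1-v)\,T\,\dd\xi\le17R .
\]
Next, its stationary density is $\bar T^{-1}\int_z^\infty\exp(-\int_z^\xi v)\,\dd\xi\ge1/(17R)$. Lastly, the scale density $\exp(-\int v)$ shows that the clock ever falls $R/2$ below its starting value with probability at most $e^{-cR}$.

\subsection{Relaxation to the steady state}

\begin{lemma}\label{lem:mix}
For the reference system and for every table, the law at time $s$ is within total variation distance $(1-c)^{\lfloor s/141R\rfloor}$ of the steady state, from any initial point.
\end{lemma}

\begin{proof}
Start with $z\in[0,11R]$. Consider the event that the clock reaches $11R$ before time $70R$, without first reaching $-R/2$ and without returning to $6R$ after being at or above $8R$. By the facts above, it has $\Pp^0$-probability at least $3/4-o(1)$.

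On this event $u^\sigma$ acts only before the exit time $\zeta$ from $(-R/2,8R)$. The integrand in (\ref{eq:density}) is bounded by $2$, and $m(X)$ is a martingale bounded by $1/2$ until $\zeta$. Hence $\E^0(Y^\sigma_\zeta)^2=\E^0[Y^\sigma]_\zeta\le1$. The density is therefore at least $e^{-10}$, except with probability $1/25+1/10$. The event thus has $\Pp^\sigma$-probability at least $e^{-10}/2$.

From $z\in(11R,12R)$, the clock reaches $12R\equiv0$ within time $70R$ without meeting the support of $\kappa$, with probability at least $1/2$. So from any point, and in every system, the clock visits $11R$ before time $140R$ with probability at least $c$.

All forces vanish on $|z-11R|\le\sqrt R$. Require the clock to stay there until time $141R$, hence for a duration between $R$ and $141R$. By Brownian scaling, the resulting sub-probability density is at least $c/\sqrt R$ on the middle half of that arc. Each other coordinate diffuses freely for a time at least $R$, and its density is uniform up to a factor $1+O(e^{-\sqrt R})$. Since $N\le\sqrt R$, the law at time $141R$ dominates $c$ times a fixed probability measure. Doeblin's argument gives the claim.
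\end{proof}

\subsection{Comparison of the fluctuations}

We first describe one turn of the reference system, started at $z=0$ with any $x$ and $y$. Let $\zeta$ again be the exit time from $(-R/2,8R)$. Then $m_s=m(X_{s\wedge\zeta})$ is a bounded martingale. Let $\mathcal E^\pm$ be the stochastic exponential of $\pm\int\kappa\,\dd m/(1\pm m)$, and put
\[
\mathcal I=\int_0^\infty(1-\kappa(z_s))\,\dd[m]_s .
\]
Let $2\pi\alpha$ be the well nearest to the register at time $2R$.

\begin{lemma}\label{lem:turn}
There is $\delta=e^{-cR}$ such that $\E^0\mathcal I\le\delta$ and, with probability at least $1-\delta$, the turn is \emph{good} in the following sense.
\begin{itemize}
\item[(i)] $|z_s-s|\le R/20$ for $s\le10R$, and $z_s>9R$ afterwards.
\item[(ii)] Each $y_i$ stays within $1$ of $2\pi\alpha_i$ for $1.5R\le s\le8.5R$. The probe stays within $1$ of a single well for $4.3R\le s\le8.5R$.
\item[(iii)] $|m_s|\le\delta$ for $s\le3.5R$, and $|m_s|\ge1/2-\delta$ for $s\ge4.3R$.
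\item[(iv)] $|\log\mathcal E^\pm_s-\log(1\pm m_s)|\le\delta$ for all $s$ and both signs.
\end{itemize}
Moreover, the turn is good and has any given address with probability at most $2M^{-d}$.
\end{lemma}

\begin{proof}
Property (i) follows from the Gaussian maximal inequality, since $v=1$ on the range concerned, and from the bound on falling back. We now condition on a clock path satisfying (i).

The register is then free up to time $R/2$, so its density at that time is at most twice the uniform one. The later dynamics commutes with shifts of each $y_i$ by $2\pi$. This proves the last assertion.

For (ii), note that $a=1$ during $[1.05R,8.95R]$ and $p=1$ during $[4.05R,8.95R]$. In these periods the coordinate concerned has the generator $\mathcal G=\partial_\xi^2-R\sin\xi\,\partial_\xi$. On $(0,2\pi)$ we have $\mathcal G(\xi-\pi)^2\ge2$, so the mean time to reach the bottom of a well is at most $\pi^2/2$. By the Markov property, a bottom is reached within time $R/5$ except with probability $e^{-cR}$. For $\Phi=e^{R(1-\cos\xi)/2}$ we compute
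\[
\mathcal G\Phi=\Big(\frac R2\cos\xi-\frac{R^2}4\sin^2\xi\Big)\Phi\le\frac{eR}{2}\qquad(|\xi|\le1),
\]
because the bracket is positive only if $\sin^2\xi<2/R$, and then $\Phi\le e$. From the bottom, the probability of moving a distance $1$ within time $8R$ is thus at most $(1+4eR^2)e^{-R(1-\cos1)/2}$. A union bound over the coordinates gives (ii).

We now remove the conditioning. On (i), equation (\ref{eq:small}) gives the first half of (iii). It also gives $\E^0[m]_{3.5R}\le\E^0m_{3.5R}^2\le e^{-cR}$. On (i) and (ii) we have $m_\infty=g(x_{4.3R})/2=\pm1/2$. A conditional expectation is the best predictor in mean square, so
\[
\E^0\big([m]_\infty-[m]_{4.3R}\big)=\E^0(m_\infty-m_{4.3R})^2\le\E^0\big(m_\infty-\tfrac12g(x_{4.3R})\big)^2\le e^{-cR}.
\]
Doob's inequality gives the second half of (iii).

On (i), $\kappa=1$ during $[3.5R,4.3R]$, so $\mathcal I$ is bounded by the sum of the two quadratic variations just estimated. Off (i) we use the Cauchy--Schwarz inequality and the bound $\E^0[m]_\infty^2\le C$, valid because $|m|\le1/2$. Hence $\E^0\mathcal I\le e^{-cR}$.

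If $\kappa$ is replaced by $1$, then $\mathcal E^\pm_s$ becomes exactly $(1\pm m_s)/(1\pm m_0)$. This replacement changes the stochastic integral by a martingale of quadratic variation at most $4\mathcal I$, and changes its bracket by at most $8\mathcal I$. The inequalities of Doob and Markov give (iv), after decreasing $c$.
\end{proof}

Now take $n\le R^{N/20}$ independent records, all started at a fixed point with $z=0$, and a horizon $H\le R^2+R+n$. In each record, turn $j$ begins at the first time $\tau_j$ at which the lifted clock reaches $12jR$. Write $\alpha_j$ for its address and $m^j_s$, $s\ge\tau_j$, for its martingale.

Let $\mathsf G$ be the event that the first $nR$ turns of every record are good, and that these $J=n^2R$ turns have distinct addresses. On $\mathsf G$ these turns cover $[0,H]$. By Lemma~\ref{lem:turn} and the strong Markov property,
\begin{equation}\label{eq:bad}
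\Pp^0(\mathsf G^c)\le J\delta+J^2M^{-d}\le2R^{-6}
\end{equation}
for $N\ge N_0$. To check the last step, use $M\ge R^{0.24}$, which gives $J^2M^{-d}\le R^{2.48-0.04N}$. Also $J\delta\le R^{N/10+1}e^{-cR}$ with $N\le\sqrt R$.

Draw the entries of $\sigma$ independently and uniformly, and denote this law by $\pi$.

\begin{lemma}\label{lem:tv}
Up to time $H$, the joint law of $\sigma$ and of the records of system $\sigma$ is within $CR^{-6}$, in total variation norm, of
\begin{equation}\label{eq:nu}
\nu=\mathbf 1_{\mathsf G}\prod_{\tau_j\le H}\big(1+\sigma(\alpha_j)\,m^j_H\big)\,\pi\otimes\Pp^0 ,
\end{equation}
where the product runs over the turns of all records. In particular, the law of the records averaged over $\sigma$ is within $CR^{-6}$ of their reference law.
\end{lemma}

\begin{proof}
Let $\mu$ be the probability measure whose density with respect to $\pi\otimes\Pp^0$ is the product over records of (\ref{eq:density}) at time $H$. Up to time $H$ it is the joint law in question.

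On $\mathsf G$, the factor $\kappa$ is nonzero in turn $j$ only for $1.9R<s-\tau_j<5.1R$, and then $\bar\sigma(y_s)=\sigma(\alpha_j)$. Stochastic integrals agree on any event where their integrands agree. So on $\mathsf G$ the density is the product of the exponentials $\mathcal E^{\sigma(\alpha_j)}$ of the turns, and (iv) gives $\mu\ge e^{-J\delta}\nu$.

The addresses are distinct on $\mathsf G$, so the product in (\ref{eq:nu}) has $\pi$-average exactly $1$. The path marginal of $\nu$ is therefore $\mathbf 1_{\mathsf G}\Pp^0$. Comparing total masses gives $\|\mu-\nu\|\le2J\delta+\Pp^0(\mathsf G^c)$, and (\ref{eq:bad}) concludes the proof.
\end{proof}

\subsection{Comparison of the responses}\label{sec:gap}

\begin{lemma}\label{lem:gap}
Let $\chi^0$ and $\chi^\sigma$ be the steady-state responses at $t=R$, and let $\bar\chi$ be the average of $\chi^\sigma$ over the tables. Then $\chi^0-\bar\chi\ge1/10880-o(1)$.
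\end{lemma}

\begin{proof}
Take a single record, and put $B=R^2$ and $H=B+R$. By Lemma~\ref{lem:mix}, the segment $[B,H]$ is stationary up to an error $e^{-cR}$. The functionals in (\ref{eq:bmw}) are bounded by $CR^3$, so we may evaluate them on this segment and replace the joint law by $\nu$, at a cost $o(1)$.

For system $\sigma$ we have $LV=L^0V+u^\sigma\cdot\nabla V$. The terms without $u^\sigma$ average to $\chi^0+o(1)$, and so
\[
\chi^0-\bar\chi=\frac12\int Q(X_H)\int_B^Hu^\sigma\cdot\nabla V\,\dd s\;\dd\nu+o(1).
\]
Work on $\mathsf G$, and suppose that $\kappa\ne0$ at some time $s\in[B,H]$ of turn $j$. By (i), $w=1$ near $z_s$ and near $z_H$. Hence $Q(X_H)=m^j_H$ and
\[
u^\sigma\cdot\nabla V\,\dd s=\frac{\kappa\,\sigma(\alpha_j)}{1+\sigma(\alpha_j)\,m^j_s}\,\dd[m^j]_s .
\]
Under $\nu$, given the path, the sign $\sigma(\alpha_j)$ equals $\pm1$ with probability $(1\pm m^j_H)/2$. Averaging over it gives
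\[
\chi^0-\bar\chi=\frac12\sum_j\E^0\Big[\mathbf 1_{\mathsf G}\int_B^H\kappa\,\frac{m^j_H\,(m^j_H-m^j_s)}{1-(m^j_s)^2}\,\dd[m^j]_s\Big]+o(1).
\]
The sum has $R$ terms, and $\dd[m^j]$ vanishes before $\tau_j$. We may drop $\mathbf 1_{\mathsf G}$, by (\ref{eq:bad}) and the Cauchy--Schwarz inequality. We may also drop $\kappa$, since $\E^0\mathcal I\le\delta$.

The integrand can now be replaced by its conditional expectation given the past at time $s$. For $\tau_j\le s\le H$, the martingale property shows that $m^j_H(m^j_H-m^j_s)$ and $[m^j]_H-[m^j]_s\ge0$ have the same conditional expectation. With $\Delta_j=[m^j]_H-[m^j]_B$, we obtain
\begin{align*}
\chi^0-\bar\chi&\ge\frac12\sum_j\E^0\int_B^H\big([m^j]_H-[m^j]_s\big)\,\dd[m^j]_s-o(1)\\
&=\frac14\sum_j\E^0\Delta_j^2-o(1).
\end{align*}

Consider the disjoint events $E_j=\{3.35R\le z_B-12jR\le3.45R\}$, which are determined at time $B$. By the lower bound on the stationary density of the clock, their total probability $P$ is at least $1/170-o(1)$. On $\mathsf G\cap E_j$ we have $B-\tau_j\le3.5R$ and $H-\tau_j\ge4.3R$. Therefore (iii) gives
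\[
\sum_j\E^0[\Delta_j\mathbf 1_{E_j}]=\sum_j\E^0\big[\big((m^j_H)^2-(m^j_B)^2\big)\mathbf 1_{E_j}\big]=\frac P4-o(1).
\]
By the Cauchy--Schwarz inequality, $\sum_j\E^0\Delta_j^2\ge P/16-o(1)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:many}(c)]
Take $R=\lfloor(\Lambda/C)^{1/3}\rfloor$. If $N_0$ is large, then $R\ge N^2$ and $R\ge\Lambda^{1/4}$, so $n\le R^{N/20}$. The systems (\ref{eq:reference}) and (\ref{eq:steer}) are smooth and lie in the class. By Lemma~\ref{lem:mix} they relax in a time $CR\le\Lambda$.

Apply Lemma~\ref{lem:tv} with $H=R^2+n$, and discard the first $R^2$ units of time of each record. By Lemma~\ref{lem:mix}, what remains differs from $n$ stationary records by at most $ne^{-cR}$ in total variation. The stationary data of the reference system, and those of system $\sigma$ averaged over $\sigma$, thus have laws within $CR^{-6}$ of each other.

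All the responses are bounded by $\big(t\|\nabla V\|_\infty^2/2\big)^{1/2}\le R^2$. An estimator $\widehat\chi$ can therefore be truncated to $[-R^2,R^2]$ without increasing its error. Its means under the two laws then differ by at most $CR^{-4}$, so
\[
\E^0|\widehat\chi-\chi^0|+\int\E^\sigma|\widehat\chi-\chi^\sigma|\,\dd\pi\ \ge\ \chi^0-\bar\chi-CR^{-4}.
\]
By Lemma~\ref{lem:gap}, one of the systems has error at least $\varepsilon_0=4\times10^{-5}$. We have not tried to optimize the constants.
\end{proof}

\subsection{Discussion}

The obstruction in Theorem~\ref{th:many} is not slow relaxation, hidden variables or limited resolution. Every bounded correlation function of these systems can be measured accurately with a polynomial budget. The difficulty is that the measured values agree while the responses do not. The lower bound applies to any treatment of the data, including learned scores and learned drifts. A method of that kind that works with a polynomial budget must exploit additional structure of the forces.

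Exponential gaps between passive and active data are also known in reinforcement learning \cite{zanette,xiao}, where they come from data that fail to cover the behaviour to be evaluated. Here the perturbation is infinitesimal, and by part (a) the same unperturbed data would suffice if $b$ were known.

It also follows that Theorem~\ref{th:ring} has no cheap analogue for large $N$. Suppose that an unbiased force-free estimator of $\chi(t)$ had variance and mean duration bounded by a fixed power of $\Lambda$ throughout the class. Average polynomially many copies, abandon the measurement if any copy exceeds a suitable polynomial duration, and truncate the result. By Markov's inequality the error would be below $\varepsilon_0$ with a polynomial budget, contradicting part (c).

\section{Concluding remarks}

For a Brownian particle on a ring, the indirect measurement of \cite{gpcm} needs no model of the forces. The frenesy of each trajectory is measured by its echo with an exactly Gaussian error, and this yields the full nonlinear response. For $N$ degrees of freedom, the same ignorance costs an observation time $\Lambda^{\Theta(N)}$ in the worst case, and the advantage of the indirect over the direct method is reversed.

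Three questions remain. Theorem~\ref{th:ring} assumes continuous recording, and we have not estimated the bias caused by a finite frame rate. We do not know whether an exact force-free relation of finite cost exists for each fixed $N\ge2$. Finally, the systems used in the lower bound have many-body forces whose strength grows polynomially with $N$, so the theorem makes no claim about colloids with bounded pair interactions.

\end{document}
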